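# A one-formula proof of the Cappiello–Toft invariance theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello and Toft proved that $e^{i\langle AD_\xi,D_x\rangle}$ is a homeomorphism of Gelfand–Shilov spaces, of their duals, and of three classes of Gevrey symbols. We derive all parts of their theorem, including the endpoint $s=\frac12$, from one integral formula and one integration by parts. Their continuity and composition theorems follow from the same estimate.

## 1. The theorem

We write $D=-i\partial$ and $\hat a(\zeta)=\int a(X)e^{-iX\cdot\zeta}\,dX$, and $\mathscr S$ is the Schwartz space. For $\sigma,\tau\in(0,\infty)^n$ and $r\in\mathbb R$ put
$$\alpha!^\sigma=\prod_j\alpha_j!^{\sigma_j},\qquad [X]_\tau=\sum_j|X_j|^{1/\tau_j},\qquad w_r(X)=e^{r[X]_\tau}.$$
For $a\in C^\infty(\mathbb R^n)$, $h>0$ and a positive function $m$, put
$$\|a\|_{h,m}=\sup_{\alpha,X}\frac{|\partial^\alpha a(X)|}{h^{|\alpha|}\,\alpha!^\sigma\, m(X)},\qquad \|a\|_{h,r}=\|a\|_{h,w_r}.$$
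With $h$ and $r$ ranging over the positive numbers, the spaces are defined as follows.

- $\mathcal S^\sigma_\tau$: $\|a\|_{h,-r}<\infty$ for some $h$ and some $r$.
- $\Sigma^\sigma_\tau$: $\|a\|_{h,-r}<\infty$ for all $h$ and all $r$.
- $\Gamma$: there is an $h$ with $\|a\|_{h,r}<\infty$ for all $r$.
- $\Gamma_0$: there is an $r$ with $\|a\|_{h,r}<\infty$ for all $h$.
- $S^{(\omega)}$: $\|a\|_{h,\omega}<\infty$ for all $h$.

Fixing the existentially quantified parameters gives a Banach or Fréchet space, which we call a *step*. Each space is the inductive limit of its steps. We always prove continuity by showing that each step is mapped continuously into a step.

When $\sigma=\tau=(s,\dots,s)$, these are the spaces $\mathcal S_s$, $\Sigma_s$, $\Gamma^\infty_s$, $\Gamma^\infty_{0,s}$, $S^{(\omega)}_s$ of [CT]. The class $\mathscr P_s$ consists of the positive, locally bounded $\omega$ with $\omega(X+Y)\le C\omega(X)e^{c|Y|^{1/s}}$ for some $C,c>0$.

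**Theorem 1** ([CT, Theorem 4.1]). *Let $A$ be a real $d\times d$ matrix, and let $T_A=e^{i\langle AD_\xi,D_x\rangle}$ on $\mathbb R^{2d}$. Let $0<s_1\le s_2$, $0<t_2\le t_1$, $s\ge\frac12$ and $\omega\in\mathscr P_s$.*

1. *$T_A$ restricts from $\mathscr S$ to a homeomorphism of $\mathcal S^{s_1,t_2}_{t_1,s_2}$, and extends uniquely to a homeomorphism of its dual.*
2. *The same holds for $\Sigma^{s_1,t_2}_{t_1,s_2}$.*
3. *$T_A$ is a homeomorphism of $\Gamma_s^\infty$ and, if $s>\frac12$, of $\Gamma^\infty_{0,s}$.*
4. *$T_A$ is a homeomorphism of $S_s^{(\omega)}$.*

In parts 1 and 2 each index is repeated $d$ times. The further assumptions of [CT], namely $s_j+t_j\ge1$ and, in part 2, $(s_j,t_j)\ne(\frac12,\frac12)$, are not needed.

### Previous proofs

The proof in [CT] uses three different arguments.

- Parts 1 and 2 use partial Fourier transforms and the Chung–Chung–Kim characterization of Gelfand–Shilov spaces [CCK]. Part 1 is attributed there, in essence, to Tranquilli.
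- Parts 3 and 4 use a characterization of each class, in both directions, by the short-time Fourier transform (STFT). This is combined with modulation spaces, a change of window, and a covariance formula. The transformed window is controlled by parts 1 and 2.
- Part 4 at $s=\frac12$ uses a separate power series argument.

Abdeljawad, Cappiello and Toft [ACT] extended the theorem to anisotropic classes, again through STFT characterizations. Soloviev [So] treats the Moyal multiplier properties of these classes, for general orderings, through duality with spaces of convolutors.

### What is new

The contribution is the proof. Let $Q(\theta)=\frac12B\theta\cdot\theta$ with $B$ real and symmetric, and let $T=e^{iQ(D)}$. For a suitably normalized function $g$,
$$Ta(X)=\int e^{-iQ(\theta)}\left(\int a(X+B\theta+Z)\,g(Z)\,e^{-i\theta\cdot Z}\,dZ\right)d\theta. \tag{1}$$
The inner integral is the Fourier transform of a Gevrey function. Its decay in $\theta$ beats the growth caused by the shift $B\theta$. Since (1) commutes with derivatives, this one bound controls every derivative of $Ta$.

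We therefore never have to recover regularity from decay in phase space. The characterization theorems, the modulation spaces, the change of window and the power series are all unnecessary. The proof gives the following more general statement at no extra cost.

**Theorem 2.** *Assume that for some $L>0$,*
$$[B\theta]_\tau\le L\,(1+[\theta]_\sigma)\qquad(\theta\in\mathbb R^n).\tag{H}$$
*Let $(E,\mathcal O)$ be $(\mathcal S^\sigma_\tau,\Gamma)$, the Roumieu case, or $(\Sigma^\sigma_\tau,\Gamma_0)$, the Beurling case. Assume $E\neq\{0\}$.*

*(a) $T$ is a homeomorphism of $E$ and extends uniquely to a homeomorphism of $E'$.*

*(b) This extension restricts to a homeomorphism of $\mathcal O$.*

*(c) It restricts to a homeomorphism of $S^{(\omega)}$ if $\omega(X+Y)\le C_r\,\omega(X)w_r(Y)$ for every $r>0$ (Roumieu case) or for some $r>0$ (Beurling case).*

The ingredients have antecedents. Localizing a quadratic exponential with a window goes back at least to Sjöstrand [Sj]. Formula (1) is a relative of the frozen wave packet representation of Herman and Kluk [HK], and of the phase space formula for Fresnel integrals in [MNT]. The bound on the inner integral is the easy direction of the STFT characterization, which we prove directly. Passing from a functional to its convolution operator is standard; compare [So, Proposition 3.2].

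## 2. Elementary inequalities

There is a constant $\kappa\ge1$, depending only on $\sigma$ and $\tau$, such that for $h,k,r>0$,
$$w_r(X+Y)\le w_{\kappa r}(X)\,w_{\kappa r}(Y),\qquad w_{-r}(X+Y)\le w_{-r/\kappa}(X)\,w_r(Y),\tag{2}$$
$$\|ab\|_{h+k,\,mm'}\le\|a\|_{h,m}\|b\|_{k,m'},\qquad \|\partial^\beta a\|_{h,m}\le h^{|\beta|}\beta!^\sigma\|a\|_{h/\kappa,\,m},\tag{3}$$
$$\kappa^{-1}e^{[X]_\nu/\kappa}\le\sup_\alpha\frac{|X^\alpha|}{\alpha!^\nu}\le e^{\kappa[X]_\nu}\qquad(\nu=\sigma,\tau).\tag{4}$$
Indeed, (2) restates $[X+Y]_\tau\le\kappa([X]_\tau+[Y]_\tau)$. The bounds (3) follow from Leibniz' rule and $\alpha!\beta!\le(\alpha+\beta)!\le2^{|\alpha+\beta|}\alpha!\beta!$, applied in each coordinate. For (4), use $\frac12e^{t/2}\le\sup_k t^k/k!\le e^t$ with $t=|X_j|^{1/\nu_j}$.

By (4) applied to $X/h$, our definitions of $\mathcal S^\sigma_\tau$ and $\Sigma^\sigma_\tau$ agree, topologies included, with the usual ones in terms of $X^\beta\partial^\alpha a$.

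By (2), $E$ is translation invariant. By (3), $\mathcal O\cdot E\subset E$. The pairing $\int a\psi$ embeds $\mathcal O$ in $E'$; for injectivity, test $a$ against $\bar a|\psi|^2$ with $\psi\in E$.

## 3. The proof

### The formula

Take $0\ne g\in E$. We have $\int e^{-iQ}\hat g=(2\pi)^n(T^{-1}g)(0)$. The function $T^{-1}g$ is not identically zero, and $T^{-1}$ commutes with translations. After translating $g$ and multiplying it by a constant, we may therefore assume
$$\int e^{-iQ(\theta)}\hat g(\theta)\,d\theta=1.$$

For $a\in\mathscr S$, insert the Fourier inversion formula for $a$ in the right side of (1). Since $B\theta\cdot\zeta-Q(\theta)=Q(\zeta)-Q(\theta-\zeta)$, we obtain the absolutely convergent integral
$$(2\pi)^{-n}\iint e^{iX\cdot\zeta+iQ(\zeta)}\,\hat a(\zeta)\;e^{-iQ(\theta-\zeta)}\,\hat g(\theta-\zeta)\,d\zeta\,d\theta=Ta(X).$$
This proves (1) on $\mathscr S$. For growing $a$ we let (1) define $Ta$. We check below that this agrees with the extension to $E'$.

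### The estimate

Call a pair $(h,r)$ of positive numbers *admissible* if, for some $H\ge h$,
$$\|g\|_{H,-2\kappa r}<\infty\qquad\text{and}\qquad\kappa^2Lr<\min_j\,(2H)^{-1/\sigma_j}.$$
Since $g\in E$, we have the following.

- **(R)** In the Roumieu case, for every $h$, the pair $(h,r)$ is admissible for all small $r$.
- **(B)** In the Beurling case, for every $r$, the pair $(h,r)$ is admissible for all small $h$.

**Lemma.** *Let $(h,r)$ be admissible, and suppose $m(X+Y)\le m'(X)\,w_r(Y)$ with $m'$ locally bounded. If $\|a\|_{h/\kappa,m}<\infty$, then (1) defines a smooth function, and*
$$\|Ta\|_{h,m'}\le C\,\|a\|_{h/\kappa,\,m}$$
*with $C$ independent of $a$. If moreover $a_j\to a$ pointwise and $\sup_j\|a_j\|_{h/\kappa,m}<\infty$, then $Ta_j\to Ta$ pointwise.*

*Proof.* Let $\|u\|_{h,r}\le1$, so that also $\|u\|_{H,r}\le1$. Put $F_\theta(Z)=u(B\theta+Z)g(Z)$. By (2) and (3),
$$|\partial^\alpha F_\theta(Z)|\le C\,(2H)^{|\alpha|}\alpha!^\sigma\,w_{\kappa r}(B\theta)\,w_{-\kappa r}(Z).\tag{5}$$
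Integration by parts gives $|\theta^\alpha\hat F_\theta(\theta)|\le\|\partial^\alpha F_\theta\|_{L^1}$. Divide by $(2H)^{|\alpha|}\alpha!^\sigma$ and take the supremum over $\alpha$. By (4), and then by (H) and admissibility,
$$|\hat F_\theta(\theta)|\le C\exp\Big(\kappa r[B\theta]_\tau-\kappa^{-1}\big[\theta/(2H)\big]_\sigma\Big)\le C'e^{-\delta[\theta]_\sigma}\tag{6}$$
for some $\delta>0$. Since $Tu(0)=\int e^{-iQ(\theta)}\hat F_\theta(\theta)\,d\theta$, we have proved
$$|Tu(0)|\le C\|u\|_{h,r}.$$

Now take $u=(\partial^\beta a)(X+\cdot)$. By the assumption on $m$ and by (3),
$$\|u\|_{h,r}\le h^{|\beta|}\beta!^\sigma\,m'(X)\,\|a\|_{h/\kappa,m}.$$
The resulting majorants (5) and (6) are locally uniform in $X$, so we may differentiate under both integrals in (1). Thus $\partial^\beta Ta(X)=Tu(0)$, and the estimate follows. The same majorants give the last assertion by dominated convergence, first in $Z$ and then in $\theta$. ∎

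### Proof of Theorem 2

Let $(h,r)$ be admissible. By (2), three choices of weight in the Lemma give
$$\|Ta\|_{h,-r/\kappa}\le C\|a\|_{h/\kappa,\,-r},\tag{7}$$
$$\|Ta\|_{h,r}\le C\|a\|_{h/\kappa,\,r/\kappa},\tag{8}$$
$$\|Ta\|_{h,\omega}\le C\|a\|_{h/\kappa,\,\omega}\qquad\text{if }\ \omega(X+Y)\le C_r\,\omega(X)w_r(Y).\tag{9}$$
By (R) or (B), these estimates say that $T$ is continuous on $E$, on $\mathcal O$ and on $S^{(\omega)}$, respectively, with each step mapped continuously into a step. The same holds for $e^{-iQ(D)}$, since $-B$ also satisfies (H). In particular, $T$ is a homeomorphism of $E$.

*Extension to $E'$.* Since $Q$ is even,
$$\int(Ta)\,\psi=\int a\,T\psi\qquad(a,\psi\in\mathscr S).\tag{10}$$
Hence the transpose of $T|_E$ is a homeomorphism of $E'$ which extends $T$.

The extension is unique because $E$ is dense in $E'$. To see this, recall the standard fact that $E$ is reflexive. (By Arzelà–Ascoli it is an inductive or projective limit of a sequence of Banach spaces with compact inclusions, and such limits are reflexive [K].) A continuous functional on $E'$ that vanishes on $E$ is therefore given by some $\psi\in E$ with $\int\bar\psi\psi=0$. Density follows from the Hahn–Banach theorem. This proves (a).

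*Agreement of the two definitions on $\mathcal O$.* Say that $a_j\to a$ *boundedly* if the convergence is pointwise and all these functions lie in a bounded subset of one step. By (8) and the Lemma, the operator (1) preserves bounded convergence in $\mathcal O$.

Fix $\chi\in E$ with $\chi(0)=1$. For $a\in\mathcal O$ put
$$a_j=\chi(\cdot/j)\,a\in E.\tag{11}$$
Then $a_j\to a$ boundedly in $\mathcal O$, by (3) and $\|\chi(\cdot/j)\|_{h,0}\le\|\chi\|_{h,0}$. Apply (10) to $a_j$ and $\psi\in E$. Dominated convergence gives (10) for $a$.

So on $\mathcal O$ the operator (1) is the restriction of the extension in (a), and likewise for $e^{-iQ(D)}$. These two continuous maps of $\mathcal O$ are therefore inverse to each other, which proves (b). Finally, $S^{(\omega)}\subset\mathcal O$ because $\omega\le C_r\,\omega(0)w_r$. So (c) follows from (9). ∎

### Proof of Theorem 1

Take $B(\theta',\theta'')=(A\theta'',A^{\mathsf T}\theta')$, so that $T=T_A$.

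For parts 1 and 2, take $\sigma=(s_1,t_2)$ and $\tau=(t_1,s_2)$. Then (H) holds because $1/t_1\le1/t_2$ and $1/s_2\le1/s_1$. If the space is $\{0\}$ there is nothing to prove. Otherwise apply (a).

For parts 3 and 4, take $\sigma=\tau=(s,\dots,s)$. Then (H) holds for every $B$. Also $E\ne\{0\}$, since $e^{-|X|^2}\in\mathcal S_{1/2}\subset\mathcal S_s$, and $\mathcal S_{1/2}\subset\Sigma_s$ when $s>\frac12$. Thus part 3 is (b), and part 4 for $s>\frac12$ is the Beurling case of (c).

If $s=\frac12$, iterate the bound $\omega(X+Y)\le C\omega(X)$, valid for $|Y|\le1$. This gives
$$\omega(X+Y)\le C^{1+|Y|}\omega(X)\le C_r\,\omega(X)e^{r|Y|^2}\qquad\text{for every }r>0,$$
so the Roumieu case of (c) applies. ∎

## 4. Continuity and composition

The proof of Theorem 1 is complete. We now show that the Lemma also gives Theorems 4.10, 4.11 and 4.14 of [CT].

Let $(E,\mathcal O)$ be $(\mathcal S_s,\Gamma^\infty_s)$ with $s\ge\frac12$, or $(\Sigma_s,\Gamma^\infty_{0,s})$ with $s>\frac12$. For $a\in\mathcal O(\mathbb R^{2d})$ and $f\in E(\mathbb R^d)$, the usual quantizations are given by
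$$\operatorname{Op}_0(a)f(x)=(2\pi)^{-d}\int a(x,\xi)\hat f(\xi)e^{ix\cdot\xi}\,d\xi,\qquad \operatorname{Op}_A(a)=\operatorname{Op}_0(T_Aa).$$
Here $\operatorname{Op}_A(a)$ is the operator with amplitude $a(x-A(x-y),\xi)$. With $P=e^{i\langle D_\xi,D_y\rangle}$, put
$$a\#_0b=P\big[a(x,\xi)b(y,\eta)\big]\Big|_{(y,\eta)=(x,\xi)},\qquad a\#_Ab=T_A^{-1}(T_Aa\,\#_0\,T_Ab).$$
(In [CT] the conversion formulas are printed with the opposite sign of $A$. The sign used here can be checked on plane waves.)

**Corollary.** *If $a\in\mathcal O$, then $\operatorname{Op}_A(a)$ is continuous on $E$ and on $E'$. If also $b\in\mathcal O$, then $a\#_Ab\in\mathcal O$ and*
$$\operatorname{Op}_A(a\#_Ab)=\operatorname{Op}_A(a)\operatorname{Op}_A(b).$$
*If $s\ge\frac12$, $\omega_1,\omega_2\in\mathscr P_s$, $a\in S_s^{(\omega_1)}$ and $b\in S_s^{(\omega_2)}$, then the same identity holds and $a\#_Ab\in S_s^{(\omega_1\omega_2)}$.*

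*Proof.* By Theorem 1 we may take $A=0$. Integration by parts and (4) give $|\hat f(\xi)|\le C\|f\|_{h,-r}\,e^{-[\xi/h]_\sigma/\kappa}$. So the integral defining $\operatorname{Op}_0(a)f$ converges absolutely, and dominated convergence shows:

(∗) If $a_j\to a$ boundedly in $\mathcal O$ and $f_j\to f$ boundedly in $E$, then $\operatorname{Op}_0(a_j)f_j\to\operatorname{Op}_0(a)f$ pointwise.

*Continuity.* For Schwartz $a$, Fourier inversion gives
$$\operatorname{Op}_0(a)f(x)=P\big[a(x,\xi)f(y)\big]\Big|_{\xi=0,\ y=x}.$$
This extends to $a\in\mathcal O$ by (11) and (∗), since $P$ preserves bounded convergence. Apply the Lemma to $P$ on $\mathbb R^{3d}$ with
$$m=w_{r/(2\kappa^2)}(x,\xi)\,w_{-r}(y),\qquad m'=w_{r/(2\kappa)}(x,\xi)\,w_{-r/\kappa}(y).$$
We have $m'(x,0,x)=w_{-r/(2\kappa)}(x)$. By the chain rule, restriction to a diagonal at most doubles $h$. Hence, for admissible $(h,r)$,
$$\|\operatorname{Op}_0(a)f\|_{2h,\,-r/(2\kappa)}\le C\,\|a\|_{h/\kappa,\ r/(2\kappa^2)}\,\|f\|_{h/\kappa,\,-r}.$$
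Take $h$ large and then $r$ small in the Roumieu case, and $r$ large and then $h$ small in the Beurling case. This proves continuity on $E$. It also shows that the convergence in (∗) is bounded in $E$.

For Schwartz $a$, the transpose of $\operatorname{Op}_0(a)$ is $\operatorname{Op}_I(a(x,-\xi))$. By (11) and (∗), the same is true for $a\in\mathcal O$. This transpose is continuous on $E$, so $\operatorname{Op}_0(a)$ extends continuously to $E'$.

*Composition.* Apply Theorem 2(b) to $P$ on $\mathbb R^{4d}$, or Theorem 2(c) with the weight $\omega_1\otimes\omega_2\in\mathscr P_s$, and restrict to the diagonal. This shows that $a\#_0b$ lies in the stated class.

Let $a_j,b_j$ be as in (11). Then $a_j\#_0b_j\to a\#_0b$ boundedly. For these Schwartz symbols we have the classical identity
$$\operatorname{Op}_0(a_j\#_0b_j)f=\operatorname{Op}_0(a_j)\operatorname{Op}_0(b_j)f.$$
By (∗) it passes to the limit for $f\in E$, and by density it then holds on $E'$. This also covers the classes $S_s^{(\omega)}$, which lie in $\Gamma^\infty_{0,s}$ if $s>\frac12$ and in $\Gamma^\infty_{1/2}$ if $s=\frac12$. ∎

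**Remark.** The arXiv text of [CT] also states, without proof, that $\operatorname{Op}_A(a)$ maps $\Sigma_s$ to $\mathcal S_s$ whenever $\|a\|_{h,r}<\infty$ for some $h,r$ (Theorem 4.12). We omit this statement because it is false. Take $d=s=1$, $a=e^{2x}/(1+\xi^2)$ and $f=e^{-x^2}$. Then $\operatorname{Op}_0(a)f(x)=\frac12e^{2x}\int e^{-|x-y|-y^2}\,dy$ is unbounded.
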